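# A modified Korteweg–de Vries soliton gas of mixed polarity under the nonzero background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the soliton gas of the focusing modified Korteweg–de Vries equation on the background $q=1$ for an arbitrary real integrable spectral density that is nonzero almost everywhere on finitely many bands. The density need not be continuous, and it may change sign in every interval. We find the asymptotics of the spatial averages of $q$ and $q^2$, uniformly in all directions of the $(x,t)$-plane. The average of $q^2$ is independent of the density, and the average of $q$ depends only on its sign. We also determine the path and velocity of a trial soliton. The amplitude is bounded if the density changes sign finitely often, and is $o(|x|+|t|)$ in general. The last estimate is optimal even for $C^\infty$ densities, so no bounded pointwise asymptotic formula can hold in this generality.

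## 1 Introduction

The subject of this paper is the focusing modified Korteweg–de Vries (mKdV) equation
$$q_t+q_{xxx}+6q^2q_x=0,\qquad q\to1\ \text{ as }x\to+\infty,\tag{1.1}$$
whose Lax pair has the spatial part
$$\Phi_x=\begin{bmatrix}-i\lambda&q\\-q&i\lambda\end{bmatrix}\Phi .$$
On this background the continuous spectrum is $\mathbb R\cup[-i,i]$. An eigenvalue $i\eta$ with $\eta>1$ carries either a bright soliton with crest $2\eta-1$ or a dark soliton with trough $-2\eta-1$. This choice, the polarity, is fixed by the sign of the norming constant.

Soliton gases go back to Zakharov [2], and El [3] derived the kinetic equation of a dense gas. Starting from the primitive potentials of [4], Girotti, Grava, Jenkins and McLaughlin [5] obtained rigorous asymptotics for a KdV gas. With Minakov [6], they treated an mKdV gas and a trial soliton on the zero background. Zhang and Ling [1] introduced the gas for (1.1). For an analytic density without zeros on one band, they obtained Riemann theta asymptotics as $x\to-\infty$ and in two of three large-time regions. They left the trial soliton as an open problem. Later work covers singular reflection coefficients for KdV [7], any number of bands for mKdV on the zero background [8], and the construction of KdV gases from general nonnegative measures [9].

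The asymptotic results in these papers concern gases of a single polarity. Mixed polarities behave differently. Simulations show rogue waves in such gases [10], and solitons of alternating polarity can focus so that their amplitudes add [11, 12]. The steepest-descent method divides by the density and continues it analytically, so it does not apply to a general sign-changing density.

We use the variable $\kappa=\sqrt{\eta^2-1}$ and denote the density by $w(\kappa)$, with $w>0$ for bright solitons. Our hypothesis is the following.

> **(H)** $\Lambda\subset[a,b]\subset(0,\infty)$ is a finite union of nondegenerate closed intervals, and $w\in L^1(\Lambda)$ is real and nonzero almost everywhere.

Under (H) we prove:

1. Asymptotics of $\int_x^\infty(q-1)$ and $\int_x^\infty(q^2-1)$ as $|x|+|t|\to\infty$, uniformly in the direction (Theorem 1). For one band this gives explicit local averages in the three regions of [1] (Theorem 2).
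2. The path and velocity of a trial soliton, and the form of the gas on both sides of it (Theorem 3).
3. The bound $q=o(|x|+|t|)$, with an explicit uniform bound for finitely many sign changes (Theorem 4).
4. The optimality of $o(|x|+|t|)$ for $C^\infty$ densities (Theorem 5).

For the densities of [1], the pointwise formulas there are finer than our averages. Theorem 5 shows that such formulas cannot be extended to (H), or even to smooth densities.

The variational problem and the use of convexity in $x$ come from Lax and Levermore [13]. Their argument needs a tau function whose terms are all positive, whereas here the terms can cancel. We give the density a small imaginary part, apply an approximate Toeplitz calculus in the spirit of [14], and remove the imaginary part by a second-difference identity. The proof of Theorem 5 uses the focusing mechanism of [11, 12].

Throughout, $C$ denotes a constant that may change from line to line, and
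$$\eta(\kappa)=\sqrt{1+\kappa^2},\qquad\theta(\kappa)=\kappa\big(x-(6+4\kappa^2)t\big).$$
For standard facts on Fredholm determinants see [18].

## 2 Tau function of the soliton gas under the nonzero background

### 2.1 Reduction to a scalar equation

For a finite complex measure $\nu$ on $[a,b]$, put $\tilde\nu=(1+i\kappa)\nu$ and
$$\tau(\nu)=\sum_{n\ge0}\frac1{n!}\int\det\Big[\frac1{\kappa_i+\kappa_j}\Big]_{i,j=1}^n d\tilde\nu(\kappa_1)\cdots d\tilde\nu(\kappa_n).$$
This is the Fredholm determinant of the equation
$$h(k)+\int\frac{h(\kappa)}{k+\kappa}\,d\tilde\nu(\kappa)=1.\tag{2.1}$$
If $\tau(\nu)\ne0$, the solution is analytic off $-\operatorname{supp}\nu$, with $h=1+A_1k^{-1}+A_2k^{-2}+\cdots$. We set $q[\nu]=1-2\operatorname{Im}A_1$.

Write $\nu_y=e^{-2\kappa y}\nu$, and let a prime denote $\partial_y$. The $y$-derivative of the kernel $e^{-(k+\kappa)y}/(k+\kappa)$ has rank one, which gives $A_1=(\log\tau(\nu_y))'$. For real $\nu$, the *gas with spectral measure* $\nu$ is
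$$q(x,t)=q[e^{-2\theta}\nu]=1-2\,\partial_x\arg\tau(e^{-2\theta}\nu).\tag{2.2}$$

For discrete $\nu$ this is a form of the classical multisoliton formula [15]. We check that it agrees with [1]. There the $N$-soliton solution of (1.1) is $q=2i\lim_{\lambda\to\infty}\lambda\mathbf M_{12}$ (see also [16]). The matrix $\mathbf M$ tends to the identity at infinity, has the jump $i\sigma_1$ on $[-i,i]$, and satisfies
$$\operatorname*{Res}_{i\eta_j}\mathbf M=\lim_{\lambda\to i\eta_j}\mathbf M\begin{bmatrix}0&0\\ i\gamma_je^{-2\theta(\kappa_j)}&0\end{bmatrix},\qquad
\operatorname*{Res}_{-i\eta_j}\mathbf M=\lim_{\lambda\to-i\eta_j}\mathbf M\begin{bmatrix}0& i\gamma_je^{-2\theta(\kappa_j)}\\0&0\end{bmatrix},$$
where $\gamma_j\in\mathbb R$ and $\eta_j=\eta(\kappa_j)$.

**Proposition 1.** *This solution equals (2.2) with $\nu=-\sum_j\gamma_j\kappa_j^{-1}\delta_{\kappa_j}$.*

*Proof.* Put $\lambda=iz$, $k=\sqrt{z^2-1}\sim z$ and $u=z-k$. The background solution $\mathbf E$ is an even scalar function times $\begin{bmatrix}1&-u\\-u&1\end{bmatrix}$. We have $\mathbf M=\mathbf R\mathbf E$, where $\mathbf R$ is rational and $\mathbf R(-z)=\sigma_2\mathbf R(z)\sigma_2$. The row $(R_1,R_2)=(1,-i)\mathbf R$ therefore satisfies $R_1(-z)=iR_2(z)$ and $R_2(-z)=-iR_1(z)$. Hence
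$$h=\frac{\mathbf M_{12}-i\mathbf M_{22}}{\mathbf E_{12}-i\mathbf E_{22}}=\frac{uR_1-R_2}{u+i}$$
is invariant under $(z,k)\mapsto(-z,k)$, which sends $u$ to $-1/u$. So $h$ is a rational function of $k$. The point $u=-i$ is fixed by this involution and cannot be a simple pole.

The only poles are thus $k=-\kappa_j$. Since $(u+i)/(i-u)=(\kappa_j-i)/\eta_j$ at $z=\eta_j$, the residue conditions give
$$\operatorname*{Res}_{k=-\kappa_j}h=\gamma_j\kappa_j^{-1}(1+i\kappa_j)e^{-2\theta(\kappa_j)}h(\kappa_j).$$
This is (2.1) for $e^{-2\theta}\nu$. Finally, $\mathbf M$ is real for large real $z$, and expanding at infinity gives $\operatorname{Im}A_1=(1-q)/2$. ∎

The gas of [1] with density $r_1$ therefore corresponds to $d\nu=w\,d\kappa$ with $w=-r_1(i\eta)/(\pi\eta)$.

### 2.2 Existence and a priori bounds

In the next two lemmas $h$, $q$ and $A_j$ belong to $\nu_y$. We put $\psi=e^{-ky}h$ and $\psi^\#(k)=\overline{\psi(\bar k)}$, and define $h^\#$ in the same way.

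**Lemma 1.** *If $\nu$ is real, then $\tau(\nu_y)\neq0$ for all $y\in\mathbb R$, and*
$$\psi'=iq\psi-(k+i)\psi^\#,\qquad 2(\log\tau)''=q^2-1-iq'.\tag{2.3}$$

*Proof.* For large $y$ we have $\tau\ne0$. Work on the maximal half-line where this holds, and let
$$g=h'-(k+iq)h+(k+i)h^\#.$$
By the definition of $q$, $g$ vanishes at $k=\infty$. Insert (2.1) and use $(i-\kappa)(1-i\kappa)=(\kappa+i)(1+i\kappa)$. The result is
$$g(k)=-\int\frac{g(\kappa)}{k+\kappa}\,d\tilde\nu_y(\kappa),$$
so $g=0$. This proves the first equation. Its $k^{-1}$ coefficient is
$$A_1'=2i\operatorname{Im}A_2+iqA_1-i\bar A_1.\tag{2.4}$$
Thus $2\operatorname{Re}A_1'=q^2-1$, which gives the second equation.

Since $q$ is real, $\big||\psi(\kappa)|'\big|\le\eta(\kappa)|\psi(\kappa)|$ for $\kappa\in[a,b]$. Hence $(\log\tau)'=-\int h\,d\tilde\nu_y$ is bounded on bounded parts of the half-line. So $\tau$ cannot vanish at a finite endpoint. ∎

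Every finite real measure is a weak limit of discrete real measures of bounded total variation. By Hadamard's inequality their tau functions converge locally uniformly in $(x,t)\in\mathbb C^2$. By Lemma 1 the $N$-soliton solutions then converge in $C^\infty_{\rm loc}(\mathbb R^2)$. Hence (2.2) is a smooth global solution of (1.1).

Let $Q(k,l)$ be the resolvent kernel, that is, the solution of (2.1) with right-hand side $1/(k+l)$. The rank-one derivative above gives $Q(k,l)=\int_0^\infty\psi(k)\psi(l)\,dy$ at $y=0$. Also $\delta\log\tau=\int Q(\kappa,\kappa)\,d(\delta\tilde\nu)$. For real $\kappa$, (2.3) gives $(|\psi|^2)'=-2\operatorname{Im}[(1+i\kappa)\psi^2]$. For real measures we conclude that
$$q[\nu]=1+2\int\kappa|h(\kappa)|^2\,d\nu,\qquad\delta q=2\operatorname{Im}\int h(\kappa)^2\,d(\delta\tilde\nu).\tag{2.5}$$

**Lemma 2.** *Let $\nu$ be real with $\|\nu\|\le e^\ell$ and $\ell\ge1$. Then, at $y=0$:*

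- *$|h|\le e^{C\ell}$ on compact subsets of $\mathbb C\setminus[-b,-a]$;*
- *$|Q|\le e^{C\ell}$ on compact subsets of $\{\operatorname{Re}k>0,\ \operatorname{Re}l>0\}$;*
- *$|q|\le C\ell$ and $|q'|\le C\ell^2$.*

*Proof.* For $y\ge C\ell$ the Neumann series bounds $h$. By (2.3), the norm of $(\psi,\psi^\#)$ changes at an exponential rate of at most $|k|+1$. This proves the first two bounds.

For $k=iv$ with $|v|\ge2$, (2.3) shows that $(v-1)|h|^2+(v+1)|h^\#|^2$ is independent of $y$. It therefore equals $2v$, and $|h(iv)|\le2$.

Apply the two-constants theorem in the domains $\{|k|>b+2,\ \pm\operatorname{Re}k>0\}$, where the semicircle has harmonic measure at most $C/|k|$. It gives $\log|h(k)|\le\log2+C\ell/|k|$. Cauchy's estimate on $|k|=(b+2)\ell$ yields $|A_1|\le C\ell$ and $|A_2|\le C\ell^2$. Now use (2.4). ∎

### 2.3 Darboux transformations

Let $B_s(\kappa)=(s-\kappa)/(s+\kappa)$. Cauchy's determinant formula gives
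$$h(k)=\frac{\tau(B_k\nu)}{\tau(\nu)},\qquad\tau(\nu+c\delta_s)=\tau(\nu)+c\,\frac{1+is}{2s}\,\tau(B_s^2\nu).\tag{2.6}$$

**Lemma 3.** *Let $\nu$ be real and $s>0$. Then*
$$q[B_s\nu]+q[\nu]=2\operatorname{Im}\big[(s+i)\overline{h(s)}/h(s)\big].\tag{2.7}$$
*Suppose that $s\notin\operatorname{supp}\nu$ and $c\in\mathbb R$. Put $\nu^*=B_s^{-1}\nu+c\delta_s$ and $\chi=h(-s)+c\frac{1+is}{2s}h(s)$. Then*
$$\operatorname{Im}\big[(1+is)h(s)\overline{h(-s)}\big]=s,\qquad q[\nu^*]+q[\nu]=-2\operatorname{Im}\big[(s-i)\bar\chi/\chi\big].\tag{2.8}$$
*If $s,k\in[a,b]$ and $k\notin\operatorname{supp}\nu\cup\{s\}$, the ratio $\varrho(k)=|h(-k)/h(k)|$ and the corresponding ratio for $\nu^*$ satisfy*
$$\varrho^*(k)\le C\varrho(k)/(k-s)^2.\tag{2.9}$$

*Proof.* Formula (2.7) follows from (2.3) and (2.6).

By (2.3), both $\psi(-s)$ and $(1+is)\psi(s)$ solve the real-linear equation $\chi'=iq\chi+(s-i)\bar\chi$. This equation is traceless, so their Wronskian is constant. Letting $y\to\infty$ gives the first identity in (2.8). By (2.6),
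$$\chi(y):=\psi(-s)+c\tfrac{1+is}{2s}\psi(s)=e^{sy}\tau(\nu_y^*)/\tau(\nu_y).$$
Taking $\operatorname{Im}\chi'/\chi$ gives the second identity.

Differentiating (2.3) gives $\psi''+2(\log\tau)''\psi=k^2\psi$, and $\chi$ solves the same equation with $k=s$. Darboux's lemma and the behavior as $y\to\infty$ give
$$(k+s)\psi^*=-\psi'+(\chi'/\chi)\psi=(k+i)\psi^\#+(s-i)(\bar\chi/\chi)\psi,$$
first for $k>0$ and then for all $k$ by analytic continuation. For real $k$, the modulus of the right-hand side lies between $|\eta(k)-\eta(s)||\psi|$ and $(\eta(k)+\eta(s))|\psi|$. Using this at $k$ and $-k$ proves (2.9). ∎

## 3 Asymptotics of the tau function

Let
$$G(\kappa,s)=\log\Big|\frac{\kappa+s}{\kappa-s}\Big|,\qquad G\mu=\int G(\cdot,s)\,d\mu(s).$$
For a continuous real function $\varphi$ on $\Lambda$, define
$$F(\varphi)=\max_{\mu\ge0}\Big(\int\varphi\,d\mu-\int G\mu\,d\mu\Big),\tag{3.1}$$
where $\mu$ ranges over finite measures on $\Lambda$.

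The kernel $G$ is the Green function of the right half-plane. It is strictly positive definite [17, Section II.5] and has a positive lower bound on $\Lambda^2$. The functional is therefore strictly concave, upper semicontinuous and coercive. So the maximizer $\mu_\varphi$ is unique and depends weakly continuously on $\varphi$.

The difference $F(\varphi+\epsilon g)-F(\varphi)$ lies between $\epsilon\int g\,d\mu_\varphi$ and $\epsilon\int g\,d\mu_{\varphi+\epsilon g}$. Hence
$$\partial_\epsilon F(\varphi+\epsilon g)\big|_{\epsilon=0}=\int g\,d\mu_\varphi.\tag{3.2}$$
We also use the usual variational conditions. One has $2G\mu_\varphi\le\varphi$ on $\operatorname{supp}\mu_\varphi$. Conversely, if $2G\mu\ge\varphi$ on $\Lambda$ with equality on $\operatorname{supp}\mu$, then $\mu=\mu_\varphi$.

In this section $L\to\infty$ along a sequence. The functions $\varphi_L$ are holomorphic in a fixed neighborhood of $\Lambda$, are real on $\Lambda$, and converge uniformly in that neighborhood to $\varphi$. Let $\omega$ be the sum of the arcsine probability measures of the components of $\Lambda$. For $f\in L^1(\omega)$ put
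$$\tau_L(f)=\tau(e^{L\varphi_L}f\omega).$$

### 3.1 A positive reference determinant

Let $H\ge0$ be the operator on $L^2(\omega)$ with kernel $e^{L(\varphi_L(\kappa)+\varphi_L(s))/2}/(\kappa+s)$, and let $\Pi=H(1+H)^{-1}$. For $f_0=1/(1+i\kappa)$ we have $\tau_L(f_0)=\det(1+H)$. We write $\|\cdot\|_1$ for the trace norm.

**Lemma 4.** *For every continuous $g$,*
$$L^{-2}\log\det(1+H)\to F(\varphi),\qquad L^{-1}\operatorname{Tr}(g\Pi)\to\int g\,d\mu_\varphi,$$
$$\|\Pi-\Pi^2\|_1=O(1),\qquad\|[\Pi,g]\|_1=o(L).$$

*Proof.* By Cauchy's formula,
$$\det(1+H)=\sum_n\frac1{n!}\int\exp\Big(L\sum_j\varphi_L(\kappa_j)-\sum_{i\ne j}G(\kappa_i,\kappa_j)\Big)\prod_j\frac{d\omega(\kappa_j)}{2\kappa_j}.$$
Let $F_M$ be (3.1) with $G$ replaced by $\min(G,M)$. Testing with $L^{-1}\sum\delta_{\kappa_j}$ bounds the exponent by $L^2F_M(\varphi_L)+Mn$. So the upper limit of $L^{-2}\log\det(1+H)$ is at most $F_M(\varphi)$. By compactness, $F_M(\varphi)\downarrow F(\varphi)$ as $M\to\infty$.

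For the lower bound, take $\mu$ of mass $m>0$ with bounded density. Keep only the term $n=\lfloor mL\rfloor$ and apply Jensen's inequality with respect to $(\mu/m)^{\otimes n}$. The lower limit is then at least the value of the functional at $\mu$. Such measures approximate the maximum: contract each component of $\Lambda$ slightly and convolve with a narrow uniform distribution, which does not increase logarithmic energy.

This argument uses only uniform convergence on $\Lambda$, so it applies to $\varphi_L+\epsilon g$ for real $g$. The logarithm of the determinant is convex in $\epsilon$, and its derivative at $0$ is $L\operatorname{Tr}(g\Pi)$. The second limit now follows from (3.2).

Let $D$ be multiplication by $\kappa$. The operator $DH+HD$ is positive and has rank one. The same is therefore true of
$$U=(1-\Pi)(DH+HD)(1-\Pi)=(1-\Pi)D\Pi+\Pi D(1-\Pi).$$
Consequently
$$2a\|\Pi-\Pi^2\|_1\le\operatorname{Tr}U=\|U\|\le2b.$$
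Next,
$$\Pi U(1-\Pi)=(\Pi-\Pi^2)D(\Pi-\Pi^2)+\Pi^2D(1-\Pi)^2.$$
It follows that $\|\Pi D(1-\Pi)\|_1=O(1)$, and so $\|[\Pi,D]\|_1=O(1)$. This proves the commutator bound for polynomials. It extends to continuous $g$ because $\operatorname{Tr}\Pi=O(L)$. ∎

### 3.2 Densities with negative imaginary part

Put $S=\sqrt{1+i\kappa}$ and $\mathcal K=SHS$, so that $\tau_L(f)=\det(1+\mathcal Kf)$. Let $\mathcal Q_f=(1+\mathcal Kf)^{-1}\mathcal K$ when this determinant is nonzero.

**Lemma 5.** *Let $f\in L^1(\omega)$ satisfy $\operatorname{Im}f\le-\delta$ for some $\delta\in(0,1]$. Then $\tau_L(f)\ne0$, and*
$$\log\tau_L(f)=\log\det(1+H)+L\int\big(\log(1+i\kappa)+\log f\big)\,d\mu_\varphi+o(L),\tag{3.3}$$
*with principal logarithms on the right. Moreover $\mu_\varphi\le C\omega$, where $C$ depends only on $\Lambda$, the neighborhood, and a bound for $\varphi$ there.*

The branch of $\log\tau_L$ is fixed by continuity and $\log\tau_L(0)=0$. We use it on the convex set consisting of all such $f$ and all real $f$.

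*Proof.* With $\beta=\arctan\kappa$ and $\beta'=\arctan s$,
$$\operatorname{Im}\frac{S(\kappa)S(s)}{\kappa+s}=\frac{\sqrt{\cos\beta\cos\beta'}}{2\cos\frac\beta2\cos\frac{\beta'}2}\sum_{n\ge0}\Big(\tan\frac\beta2\tan\frac{\beta'}2\Big)^n.$$
So the kernel $\operatorname{Im}\mathcal K$ is positive semidefinite. If $g=\mathcal K(v-fg)$, pairing with $v-fg$ gives $\delta\|g\|^2\le\operatorname{Im}\langle g,v\rangle$. Thus $\tau_L(f)\ne0$ and $\|\mathcal Q_f\|\le1/\delta$.

*A pointwise bound.* Assume $\|f\|_{L^1}\le e^L$, and let $M$ be the maximum of $|\mathcal Q_f(\kappa,s)|$ on $\Lambda^2$. The identity
$$\mathcal Q_f=\mathcal K-\mathcal Kf\mathcal K+\mathcal Kf\mathcal Q_ff\mathcal K$$
continues the kernel holomorphically to a fixed neighborhood, where it is bounded by $e^{CL}(1+M)$. Truncate its Chebyshev expansions, on each pair of components, at degree $m=\lceil C'L\rceil$. For $C'$ large the error is at most $e^{-L}(1+M)$.

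The orthonormal Chebyshev polynomials are bounded by $\sqrt2$, so the truncated kernel is bounded by $(2m+1)\|\mathcal Q_f\|$. Hence $M\le CL/\delta$.

Since $\mathcal Q_{f_0}=S\Pi S$, we obtain $\Pi(\kappa,\kappa)\le CL$, and Lemma 4 gives $\mu_\varphi\le C\omega$. Since
$$\partial_\epsilon\log\tau_L(f+\epsilon g)\big|_{\epsilon=0}=\int g(\kappa)\mathcal Q_f(\kappa,\kappa)\,d\omega,$$
the function $L^{-1}\log\tau_L$ is $(C/\delta)$-Lipschitz in $L^1(\omega)$ on this set of densities. It therefore suffices to prove (3.3) for continuous $f$.

*Continuous densities.* Put $\hat f=(1+i\kappa)f$ and $\hat Q=S^{-1}\mathcal Q_fS^{-1}=H(1+\hat fH)^{-1}$. Then $\|\hat Q\|\le1/\delta$ and $\hat Q(1-\Pi+\hat f\Pi)=\Pi$. By Lemma 4,
$$(1-\Pi+\hat f\Pi)(1-\Pi+\hat f^{-1}\Pi)=1+o(L)$$
in trace norm. Hence $\hat Q=\hat f^{-1}\Pi+o(L)$ in trace norm, and for continuous $g$
$$L^{-1}\operatorname{Tr}(g\mathcal Q_f)\to\int(g/f)\,d\mu_\varphi.$$
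Integrating along the segment from $f_0$ to $f$, with dominated convergence, gives (3.3). ∎

### 3.3 Real densities

**Proposition 2.** *If $f\in L^1(\omega)$ is real and nonzero almost everywhere, then*
$$L^{-2}\log|\tau_L(f)|\to F(\varphi),\qquad L^{-1}\arg\tau_L(f)\to\int\big(\arctan\kappa-\pi\mathbf 1_{\{f<0\}}\big)\,d\mu_\varphi.$$

*Proof.* The operator $\mathcal Q_f$ has an analytic kernel and is therefore trace class. So
$$\tau_L(f+z)=\tau_L(f)\det(1+z\mathcal Q_f)=\tau_L(f)\prod_j(1-z/z_j).$$
By Lemmas 1 and 5, $\operatorname{Im}z_j>0$. By Lemma 2, $|z_j|\ge\|\mathcal Q_f\|^{-1}\ge e^{-CL}$.

Fix $\delta\in(0,\frac12)$. Put $\ell(\delta)=\log\tau_L(f-i\delta)$ and $\zeta_j=i\delta/(z_j+i\delta)$. Then $|\zeta_j|<1$, $|\zeta_j|^2\le\operatorname{Re}\zeta_j$, and
$$\ell(0)-2\ell(\delta)+\ell(2\delta)=\sum_j\log(1-\zeta_j^2),\qquad\delta\,\partial_\delta\ell(\delta)=\sum_j\zeta_j.\tag{3.4}$$
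The functions $L^{-1}(\log\tau_L(f+z)-\log\det(1+H))$ are holomorphic and locally bounded for $\operatorname{Im}z<0$. By Vitali's theorem, (3.3) may be differentiated in $z$. Therefore
$$\limsup\frac1L\sum_j|\zeta_j|^2\le\varepsilon(\delta):=\int\frac{\delta^2}{f^2+\delta^2}\,d\mu_\varphi.$$

We have $|\arg(1-\zeta_j^2)|\le\frac\pi2|\zeta_j|^2$. We also have
$$\big|\log|1-\zeta_j^2|\big|\le CL|\zeta_j|^2.$$
This is clear if $|\zeta_j|^2\le\frac12$. Otherwise it follows from $|1+\zeta_j|\ge1$ and $|1-\zeta_j|=|z_j|/|z_j+i\delta|\ge e^{-CL}$.

Insert these bounds and (3.3) into (3.4). This gives
$$\limsup\big|L^{-2}\operatorname{Re}\ell(0)-F(\varphi)\big|\le C\varepsilon(\delta),$$
$$\limsup\Big|L^{-1}\operatorname{Im}\ell(0)-\int\big(\arctan\kappa+2\arg(f-i\delta)-\arg(f-2i\delta)\big)\,d\mu_\varphi\Big|\le\frac\pi2\varepsilon(\delta),$$
where $C$ is independent of $\delta$. Since $\mu_\varphi\le C\omega$ and $f\neq0$ almost everywhere, $\varepsilon(\delta)\to0$ as $\delta\to0$. ∎

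**Proposition 3.** *Let $f$ be as in Proposition 2, and let $h$ belong to $\nu_L=e^{L\varphi_L}f\omega$. If $p_L\to p>\max\Lambda$, then*
$$L^{-1}\log|h(\pm p_L)|\to\mp G\mu_\varphi(p).$$

*Proof.* For $m\in\mathbb Z$ let $d_m=\log|\tau(B_{p_L}^m\nu_L)|$. By (2.6), $\log|h(\pm p_L)|=d_{\pm1}-d_0$. Apply the first identity in (2.8) to $B_{p_L}^m\nu_L$. It gives $d_{m+1}-2d_m+d_{m-1}\ge-C$ for all $m$. For $M=\lfloor\epsilon L\rfloor$ we therefore have
$$M(d_{\pm1}-d_0)\le d_{\pm M}-d_0+CM^2.$$
On $\Lambda$ we have $B_p=e^{-G(p,\cdot)}$, so Proposition 2 gives
$$\limsup L^{-1}(d_{\pm1}-d_0)\le\epsilon^{-1}\big[F(\varphi\mp\epsilon G(p,\cdot))-F(\varphi)\big]+C\epsilon.$$
By (3.2), the right-hand side tends to $\mp G\mu_\varphi(p)$ as $\epsilon\to0$. The sum of $d_1-d_0$ and $d_{-1}-d_0$ is at least $-C$, so both upper bounds are limits. ∎

## 4 Large $x$ and large $t$ asymptotics of the potential $q(x,t)$

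### 4.1 Asymptotics in the whole plane

Let $\mu_{x,t}$ be the maximizer of (3.1) for $\varphi_{x,t}=-2\theta$. It is positively homogeneous of degree one in $(x,t)$, and it does not depend on $w$.

**Theorem 1 (Asymptotics for an arbitrary real density).** *Assume (H). As $L=|x|+|t|\to\infty$, uniformly in the direction,*
$$\int_x^\infty\big(q(y,t)-1\big)\,dy=2\int\big(\arctan\kappa-\pi\mathbf 1_{\{w<0\}}\big)\,d\mu_{x,t}+o(L),\tag{4.1}$$
$$\int_x^\infty\big(q(y,t)^2-1\big)\,dy=4\int\kappa\,d\mu_{x,t}+o(L).\tag{4.2}$$

*Proof.* It suffices to consider sequences $(x,t)=L(X_L,T_L)$ with $(X_L,T_L)\to(X,T)$. The integrals on the right are continuous in $(x,t)$, by weak continuity and the locally uniform bound $\mu_{x,t}\le C\omega$.

The left-hand side of (4.1) is $2\arg\tau$. So (4.1) is Proposition 2 with $f\omega=w\,d\kappa$ and $\varphi_L=\varphi_{X_L,T_L}$.

Write $\tau(x,t)=\tau(e^{-2\theta}\nu)$. By (2.3), the functions
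$$Y\mapsto L^{-2}\log|\tau(LY,LT_L)|+Y^2/4$$
have second derivative $q^2/2$ and are therefore convex. By Proposition 2 they converge to the differentiable function $F(\varphi_{Y,T})+Y^2/4$. Hence their derivatives converge locally uniformly. The left-hand side of (4.2) is $-2\partial_x\log|\tau|$, so (3.2) completes the proof. ∎

### 4.2 The three asymptotic regions

Let $\Lambda=[a,b]$ and $t\ge0$. For $\alpha\in[a,b)$, let $K$ and $E$ be the complete elliptic integrals of modulus $\alpha/b$. Define
$$\Sigma=\alpha^2+b^2,\qquad c_\alpha=b^2\Big(1-\frac EK\Big),\qquad R(k)=\sqrt{(k^2-\alpha^2)(k^2-b^2)}\sim k^2,$$
$$V(\alpha)=6+2\Sigma+\frac{4\alpha^2(\alpha^2-b^2)}{\alpha^2-c_\alpha},\qquad d\rho_\alpha=\frac{\kappa^2-c_\alpha}{\pi|R(\kappa)|}\,d\kappa\quad\text{on }(\alpha,b),$$
$$P(k)=\big((6+2\Sigma)t-x\big)(k^2-c_\alpha)+4t\big(3k^4-2\Sigma k^2+\alpha^2b^2\big).$$
The cuts of $R$ are $\pm[\alpha,b]$. The function $V$ is the modulation speed of [1], written in the variable $\kappa$. Put $\xi_{\rm crit}=V(a)$.

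**Lemma 6.** *$V$ increases from $\xi_{\rm crit}$ to $6+4b^2$. If $x\ge(6+4b^2)t$, then $\mu_{x,t}=0$. Otherwise set*
$$\alpha=\begin{cases}V^{-1}(x/t),&x>\xi_{\rm crit}t,\\ a,&x\le\xi_{\rm crit}t.\end{cases}\tag{4.3}$$
*Then $d\mu_{x,t}=P\,d\kappa/(\pi|R|)$ on $(\alpha,b)$, and $-\partial_x\mu_{x,t}=\rho_\alpha$.*

*Proof.* If $x\ge(6+4b^2)t$, then $\varphi_{x,t}\le0$ on $\Lambda$, so $\mu_{x,t}=0$.

The constant $c_\alpha$ is the mean of $k^2$ on $(0,\alpha)$ for the weight $1/|R|$. Also $(kR)_k=(3k^4-2\Sigma k^2+\alpha^2b^2)/R$. Hence
$$0<c_\alpha<\alpha^2,\qquad\int_0^\alpha\frac P{|R|}\,dk=0,\qquad P(\alpha)=(\alpha^2-c_\alpha)\big(tV(\alpha)-x\big).\tag{4.4}$$

Suppose $(x,t)\neq(0,0)$, and either $x=tV(\alpha)$, or $\alpha=a$ and $x\le tV(a)$. We count zeros as in [5]. As a polynomial in $k^2$, $P$ has degree at most two and a positive leading coefficient. It changes sign in $(0,\alpha)$, and $P(\alpha)\ge0$. Therefore $P>0$ on $(\alpha,b)$. If $P(\alpha)=0$, then $P$ is first positive and then negative on $(0,\alpha)$.

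Let $\mu$ be the stated measure. Comparing jumps and behavior at infinity gives
$$\partial_k\int\log\frac{k+\kappa}{k-\kappa}\,d\mu(\kappa)=12tk^2+6t-x-\frac{P(k)}{R(k)}.\tag{4.5}$$
Since $R=-|R|$ on $(0,\alpha)$, we obtain $G\mu+\theta=\int_0^\kappa P/|R|\,dk$ there, and $G\mu+\theta=0$ on $[\alpha,b]$. If $\alpha>a$, the integral is positive on $(0,\alpha)$ by (4.4) and the sign pattern of $P$. Thus $\mu=\mu_{x,t}$. (This is the inequality for which [1, Lemma 3] uses a numerical check.)

Different values of $\alpha$ give different supports, so uniqueness of the maximizer makes $V$ injective. Moreover $V<6+4b^2$ because $\mu\ne0$, and $V\to6+4b^2$ as $\alpha\to b$. Hence the continuous function $V$ is increasing.

Finally, suppose $P(\alpha)=0$. Then
$$R\,\partial_\alpha(P/R)=\partial_\alpha P+\frac{\alpha P}{k^2-\alpha^2}$$
is constant in $k$, since the $k^2$ terms cancel. Differentiating the period condition in (4.4) shows that this constant is zero. So only the explicit dependence of $P$ on $x$ contributes to the variation of (4.5), and $-\partial_x\mu_{x,t}=\rho_\alpha$. ∎

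The $k^{-2}$ coefficient of the $x$-derivative of (4.5) gives $2\int\kappa\,d\rho_\alpha=\Sigma/2-c_\alpha$. Taking differences in Theorem 1 now proves the following.

**Theorem 2 (Local averages).** *Assume (H) with $\Lambda=[a,b]$, and define*
$$m_1(\alpha)=1+2\int_\alpha^b\arctan\kappa\,d\rho_\alpha-2\pi\rho_\alpha(\{w<0\}),\qquad m_2(\alpha)=1+\alpha^2-b^2+2b^2\frac EK,$$
*with $m_1(b)=m_2(b)=1$. Let $\alpha(\xi)$ be given by (4.3) with $\xi=x/t$, and put $\alpha(\xi)=b$ for $\xi\ge6+4b^2$. Then, for $j=1,2$ and all $\xi_1<\xi_2$,*
$$\lim_{t\to+\infty}\frac1t\int_{\xi_1t}^{\xi_2t}q(x,t)^j\,dx=\int_{\xi_1}^{\xi_2}m_j(\alpha(\xi))\,d\xi .$$
*For every fixed $t$,*
$$\lim_{x\to-\infty}\frac1{|x|}\int_x^0q(y,t)^j\,dy=m_j(a).$$

Suppose that both polarities occupy positive measure in $(\alpha,b)$. Then $m_1$ lies strictly between its two single-polarity values. Such a gas is not asymptotic to a wave produced by a single polarity, although its mean intensity $m_2$ is the same.

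### 4.3 A trial soliton

Let $p>b$ and $x_0\in\mathbb R$. Let $q^*$ be the gas with measure $w\,d\kappa\pm e^{2px_0}\delta_p$, and let $q^{(p)}$ be the gas with density $B_p^2w$. Put
$$\Theta(x,t)=\theta(p)-px_0+G\mu_{x,t}(p).$$

**Theorem 3 (Trial soliton).** *Assume (H). As $L=|x|+|t|\to\infty$, uniformly in the direction and in $x_0$,*
$$|q^*-q|\le e^{-2\Theta+o(L)},\qquad|q^*-q^{(p)}|\le e^{2\Theta+o(L)}.$$
*Let $\Lambda=[a,b]$. In the region $t>0$, $x<(6+4b^2)t$, the function $\Theta$ increases with $x$, and the path $\Theta=0$ of the soliton has velocity*
$$\frac{dx}{dt}=6+2(\alpha^2+b^2)+\frac{4pR(p)}{Z},\qquad Z=\int_b^p\frac{k^2-c_\alpha}{R(k)}\,dk,$$
*with $\alpha$ given by (4.3).*

*Proof.* Apply Lemma 3 to the measure $B_pe^{-2\theta}w\,d\kappa$, with $s=p$ and $c=\pm e^{2px_0-2\theta(p)}$. By Proposition 3, the second term of $\chi$ divided by the first has modulus $e^{-2\Theta+o(L)}$.

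Keeping only the first term of $\chi$ in (2.8) gives $q$. Keeping only the second gives $q^{(p)}$, by (2.7). Both estimates follow from the inequality $|\bar\chi/\chi-\bar v/v|\le4|\chi-v|/|v|$.

For one band, (4.5) gives
$$\Theta+px_0=-\int_b^p\frac PR\,dk=\big(x-(6+2\Sigma)t\big)Z-4tpR(p).$$
By Lemma 6, $\partial_x\Theta=Z>0$. Homogeneity then gives $\partial_t\Theta=-(6+2\Sigma)Z-4pR(p)$. ∎

The velocity is independent of $w$ and of all polarities. It is the analogue for (1.1) of the average velocity found in [6].

## 5 The amplitude of the potential $q(x,t)$

### 5.1 Upper bounds

**Theorem 4 (Amplitude bounds).**

*(i) Let $\nu$ be a real measure on $[a,b]$. Suppose that $\prod_{j=1}^n(s_j-\kappa)\,\nu$ has one sign for some $s_1,\dots,s_n\in[a,b]$. Then, for all $x$ and $t$,*
$$|q(x,t)|\le1+2\eta(b)+2\sum_{j=1}^n\eta(s_j).$$

*(ii) Under (H), $q(x,t)=o(|x|+|t|)$ as $|x|+|t|\to\infty$.*

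*Proof.* (i) By (2.7), $|q[B_s\nu]+q[\nu]|\le2\eta(s)$. Applying this $n$ times reduces the claim to a measure of one sign. For such a measure, $B_b\nu$ has the same sign as $\nu$. By (2.5), $q[\nu]-1$ and $q[B_b\nu]-1$ then have the same sign. Together with $|q[B_b\nu]+q[\nu]|\le2\eta(b)$, this gives $|q[\nu]|\le1+2\eta(b)$.

(ii) Let $L=|x|+|t|$ and suppose that $|q(x,t)|\ge\epsilon L$. Lemma 2 gives $|q_x|\le CL^2$ on $[x-1,x+1]$, so
$$\int_{x-1}^{x+1}q^2\,dy\ge\epsilon^3L/C.$$
On the other hand, this integral is $o(L)$, by (4.2) and the continuity and homogeneity of $\int\kappa\,d\mu_{x,t}$. This is a contradiction for large $L$. ∎

### 5.2 Smooth densities with almost linear growth

Fix a direction $(X,T)$ with $T\ge0$, and write $\varphi=\varphi_{X,T}$. The function $\varphi(\kappa)/\kappa$ is nondecreasing, so $\varphi$ is strictly increasing wherever it is positive.

**Lemma 7.** *Let $w_0$ satisfy (H) on $[a,s]$, and suppose that $\varphi(s)>0$. Let $J=(s,s')\subset[a,b]$. There are $\gamma,\epsilon>0$ such that, for every large $L$, some real $w_1\in C^\infty(\mathbb R)$ has the following properties.*

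- *It vanishes outside $J$ and has finitely many zeros in $J$.*
- *For each fixed $k$, $\|w_1\|_{C^k}=O(e^{-\epsilon L})$.*
- *The gas with density $w_0+w_1$ satisfies $|q(LX,LT)|\ge\gamma L-2$.*

*Proof. Step 1: focusing $n$ solitons.* Fix a nondegenerate compact interval $J'\subset J$. Take $n=\lfloor\gamma L\rfloor$ equally spaced points $p_1,\dots,p_n$ in $J'$, and put
$$\sigma_0=e^{L\varphi}w_0\prod_{j=1}^nB_{p_j}\,d\kappa,\qquad\sigma_j=B_{p_j}^{-1}\sigma_{j-1}+c_j\delta_{p_j}.$$
Let $\varrho_j$ be the ratio of Lemma 3 for $\sigma_j$.

The exponents $\varphi-L^{-1}\sum_jG(p_j,\cdot)$ converge near $[a,s]$ to a function $\varphi_1$ with $\varphi_1\le\varphi\le\varphi(s)$ on $[a,s]$. The potential $G\mu_{\varphi_1}$ decreases to the right of its support. The variational inequality therefore gives $2G\mu_{\varphi_1}\le\varphi(s)$ on $J'$. By Proposition 3,
$$\max_{J'}\varrho_0\le e^{L\varphi(s)+o(L)}.$$

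We choose the $c_j$ in turn. By (2.8), as $c_j$ runs through $\mathbb R$, the point $\chi$ runs along a line that misses the origin. It takes every direction modulo $\pi$ except that of $(1+ip_j)h(p_j)$.

The directions for which $-2\operatorname{Im}[(p_j-i)\bar\chi/\chi]$ has a prescribed sign and modulus at least $\eta(p_j)$ form an arc of length $\pi/3$. One end of this arc makes an angle of at least $\pi/6$ with the excluded direction. The sine rule shows that this end is reached with $|c_j|\le4\varrho_{j-1}(p_j)$.

Choose the prescribed sign to be that of $-q[\sigma_{j-1}]$. Then (2.8) gives $|q[\sigma_j]|\ge|q[\sigma_{j-1}]|+1$, and hence $|q[\sigma_n]|\ge n$.

We have $\sigma_n=e^{L\varphi}(w_0\,d\kappa+\nu_1)$, where
$$\nu_1=\sum_jc_je^{-L\varphi(p_j)}\prod_{i>j}B_{p_i}(p_j)^{-1}\,\delta_{p_j}.$$
Equal spacing and Stirling's formula give $\prod_{i\ne j}|p_i-p_j|^{-1}\le C^n$. With (2.9) this yields
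$$\|\nu_1\|\le C_1^n\exp\Big(L\big(\varphi(s)-\min_{J'}\varphi\big)+o(L)\Big),$$
where $C_1$ does not depend on $\gamma$. For small $\gamma$ the right-hand side is at most $e^{-2\epsilon L}$ for some $\epsilon>0$. By Theorem 4(ii), $\nu_1\ne0$ for large $L$.

*Step 2: smoothing.* Fix $v\in C^\infty(\mathbb R)$ that is positive on $J$ and zero elsewhere. Let $K_m$ be the reproducing kernel of the polynomials of degree at most $m=\lceil ML\rceil$ in $L^2(v\,d\kappa)$, where $M>\gamma$. Put
$$w_1(\kappa)=v(\kappa)\int K_m(\kappa,p)\,d\nu_1(p).$$
Then $w_1\,d\kappa$ and $\nu_1$ have the same moments up to order $m$. In particular $w_1$ is $v$ times a nonzero polynomial.

Apply Nikolskii's inequality on compact subintervals that exhaust $J$, followed by the Bernstein–Walsh inequality. This gives $\sup_{J\times J}|K_m|=e^{o(m)}$. Markov's inequality then gives the $C^k$ bounds.

Finally, integrate the second formula in (2.5) along the segment from $\nu_1$ to $w_1\,d\kappa$. By Lemma 2, the function $(1+i\kappa)e^{L\varphi}h^2$ is holomorphic and bounded by $e^{CL}$ in a fixed neighborhood of $[a,b]$, with $C$ independent of $M$. For $M$ large it is within $e^{-L}$ of a polynomial of degree $m$ on $[a,b]$. Since the moments agree, the replacement changes $q(LX,LT)$ by at most $1$. ∎

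**Theorem 5 (Optimality).** *Let $\delta(L)>0$ tend to $0$ as $L\to\infty$. Fix countably many directions $(X,T)$ with $T\ge0$ and $X<(6+4b^2)T$. There is a real $w\in C^\infty[a,b]$, whose zeros accumulate only at $b$, such that in each of these directions*
$$\limsup_{L\to\infty}\frac{|q(LX,LT)|}{L\,\delta(L)}=\infty.$$

*Proof.* Each direction satisfies $\varphi_{X,T}(b)>0$. List the directions as $(X_k,T_k)$, each appearing infinitely often. Choose $a<s_1<s_2<\cdots$ tending to $b$, with $\varphi_{X_k,T_k}(s_k)>0$. Start from a smooth function that is positive on $[a,s_1)$ and zero on $[s_1,b]$.

At stage $k$, add a piece on $(s_k,s_{k+1})$ by Lemma 7, using the direction $(X_k,T_k)$. Let $\gamma_k$ be the resulting constant. Take $L_k\ge k$ so large that:

- the new piece has $C^k$ norm at most $2^{-k}$;
- it changes $q$ by at most $2^{-k}$ at each earlier point $L_j(X_j,T_j)$, which is possible by (2.5) and Lemma 2;
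- $\gamma_kL_k-3\ge kL_k\delta(L_k)$.

The sum of the pieces converges in $C^\infty$, and its gas satisfies $|q(L_kX_k,L_kT_k)|\ge kL_k\delta(L_k)$ for every $k$. ∎

The direction $(-1,0)$ is allowed. Thus even the initial profile $q(x,0)$ of a gas with a smooth density can grow almost linearly along a sequence $x\to-\infty$.

## 6 Conclusions and Discussions

The three large-time regions and the modulation speed of [1] persist for every density satisfying (H). The mean intensity and the velocity of a trial soliton are independent of the density, while the mean level records which parts of the spectrum are dark. Boundedness does not persist. It holds for finitely many sign changes, but in general the best estimate is $o(|x|+|t|)$.

Our results give no rate in the error terms and do not describe the phases of the local oscillations. They also exclude asymptotics for singular measures and for bands that touch the branch point $\lambda=i$. The local structure of a gas with infinitely many sign changes, away from its large peaks, remains open.
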